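\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\LW}{LW}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{Qu}{Question}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}

\begin{document}

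\title[A Lang--Weil estimate over finite rings]{A Lang--Weil estimate with polynomial constants for schemes over finite rings of any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a scheme of finite type over the ring of integers $\cO_L$ of a non-Archimedean local field $L$. For $X$ defined over $\ZZ$, Nguyen recently estimated the number of points of $X$ over $\cO_L/\cM_L^m$ uniformly in $m$ and $L$, provided that the residue characteristic is large with respect to $X$. We prove estimates that are uniform over all local fields, including those of small positive characteristic and the wildly ramified ones. For affine $X$ we obtain the full Lang--Weil estimate over $\cO_L/\cM_L^m$, with its main term and its square root saving. The constant is $Cm^C$, where $C$ depends only on the complexity of $X$. We also extend Nguyen's upper bound, with a larger power of $m$ and apart from one value of its parameter, to $\FF_q((t))$ in every characteristic. In small characteristic, resolution of singularities is replaced by an iteration based on the Cartier operator which stops after $O(\log m)$ steps.
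\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An affine scheme over a ring has \emph{complexity at most $D$} if it is presented by at most $D$ equations of degree at most $D$ in at most $D$ variables. A general scheme has complexity at most $D$ if it is covered by at most $D$ such affine open sets. Let $V$ be an affine $\FF_q$-scheme of dimension $d$, and let $c$ be the number of its $d$-dimensional components that are geometrically irreducible. Lang and Weil \cite{LW} proved that
\begin{equation}\label{LW}
|\#V(\FF_q)-cq^d|\le Cq^{d-1/2},
\end{equation}
where $C$ depends only on the complexity of $V$. No characteristic is excluded.

Now let $L$ be a non-Archimedean local field with ring of integers $\cO_L$, maximal ideal $\cM_L$ and residue field $k=\FF_q$ of characteristic $p$. For an $\cO_L$-scheme $X$ of finite type put
\[
N_m(X)=\#X(\cO_L/\cM_L^m),\qquad \mathcal Z_{L,X}(T)=\sum_{m\ge1}N_m(X)T^m .
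\]
For $X$ defined over $\ZZ$, $L$ of characteristic zero, $l\in\mathbb R$ and $m\geq2$, the upper bound in Nguyen's main theorem \cite[Theorem A]{Ng} reads
\begin{equation}\label{Ng}
|N_m(X)-q^lN_{m-1}(X)|\le C_{X,L}\max_\alpha\, m^{e_\alpha-1}(1+q^l|\alpha|^{-1})|\alpha|^m .
\end{equation}
Here $\alpha^{-1}$ runs over the poles of $(1-q^lT)\mathcal Z_{L,X}(T)$, and $e_\alpha$ is the order of the pole. Once $p$ exceeds a bound depending on $X$, the constant depends only on the complexity of $X$, and the estimate transfers to $\FF_q((t))$. For the remaining primes the constant is not controlled, and the fields $\FF_q((t))$ are not covered. The reason is that the proof needs a log resolution with good reduction.

The earlier estimates of Aizenbud and Avni \cite{AA} and of Cluckers, Glazer and Hendel \cite{CGH}, for complete intersections with rational singularities, also rest on methods of characteristic zero. In arbitrary characteristic, Glazer and Hendel \cite{GH} proved a power saving over the trivial bound, with an exponent controlled by the degrees of the equations. Aizenbud, Gourevitch, Kazhdan and Sayag \cite{AGKS} passed from dimensions of jet schemes to volumes over $\FF_q((t))$, assuming resolution of singularities.

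In this paper we prove an estimate with no restriction on $L$. The set $X(\cO_L/\cM_L^m)$ is the set of $k$-points of the Greenberg transform $\Gr_m(X)$, a $k$-scheme of finite type. If $L=k((t))$ and $X$ is defined over $k$, this is the jet scheme $J_{m-1}(X)$. Let $d_m$ be the dimension of $\Gr_m(X)$, and let $c_m$ be the number of its $d_m$-dimensional components that are geometrically irreducible. The number of variables of $\Gr_m(X)$ grows linearly in $m$, so \eqref{LW} and B\'ezout's theorem only give a constant exponential in $m$. Our first main result makes it polynomial.

\begin{mainthm}\label{A}
For every $D$ there is a constant $C$ with the following property. Let $L$ be any non-Archimedean local field, let $X$ be an affine $\cO_L$-scheme of complexity at most $D$, and let $m\ge1$ be such that $\Gr_m(X)\ne\emptyset$. Then $\Gr_m(X)_{\bar k}$ has at most $Cm^C$ components of dimension $d_m$, and
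\[
\bigl|\#X(\cO_L/\cM_L^m)-c_mq^{d_m}\bigr|\le Cm^Cq^{d_m-1/2}.
\]
\end{mainthm}

Nothing is assumed about the singularities, the flatness or the reduction of $X$. A factor polynomial in $m$ cannot be avoided (Example \ref{ex1}).

Theorem \ref{A} gives a bound of the shape \eqref{Ng} for all local fields at once. Put $\delta=\sup_m\frac1m\dim J_{m-1}(X_k)$. If $X_k$ is a proper closed subscheme of $\A^n_k$, then $\delta=n-\lct(\A^n_k,X_k)$. This is Musta\c t\u a's formula \cite{Mu}, proved in every characteristic by Zhu \cite[Theorem B]{Zhu}.

\begin{cor}\label{cor}
For every $D$ there is a constant $C$ with the following property. Let $L$ be any non-Archimedean local field, and let $X$ be an $\cO_L$-scheme of complexity at most $D$ with $X_k\neq\emptyset$. Then $N_m(X)\le Cm^Cq^{\dim J_{m-1}(X_k)}$ for all $m\geq1$. In particular, for all $l\in\mathbb R$ and $m\ge2$,
\[
|N_m(X)-q^lN_{m-1}(X)|\le Cm^C(1+q^{l-\delta})q^{m\delta}.
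\]
\end{cor}

For ramified $p$-adic fields the poles of $\mathcal Z_{L,X}$ cannot serve as the exponent in a uniform bound (Example \ref{ex2}). In positive characteristic we can keep the exponent of \eqref{Ng}, field by field, although $\mathcal Z_{L,X}$ is not known to be rational.

\begin{mainthm}\label{B}
For every $D$ there is a constant $C$ with the following property. Let $q$ be any prime power, let $L=\FF_q((t))$, and let $X$ be an $\FF_q$-scheme of complexity at most $D$ with $X(\FF_q)\ne\emptyset$. Then the limit $\alpha=\lim_mN_m(X)^{1/m}$ exists, and $N_m(X)\le Cm^C\alpha^m$ for all $m\geq1$. In particular, for all $l\in\mathbb R$ and $m\ge2$,
\[
|N_m(X)-q^lN_{m-1}(X)|\le Cm^C(1+q^l\alpha^{-1})\alpha^m .
\]
\end{mainthm}

The number $\alpha^{-1}$ is the radius of convergence of $\mathcal Z_{L,X}$, and it is a pole whenever this series is rational. So for $q^l\ne\alpha$, Theorem \ref{B} is \eqref{Ng} in every characteristic, up to the power of $m$.

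Where \cite{Ng} applies, it remains sharper in three respects. It gives the exact power of $m$. It detects the cancellation that may occur when $q^l=\alpha$. It also contains a lower bound for infinitely many $m$. We do not obtain these refinements in small characteristic.

We sketch the idea for $L=k((t))$. We must bound the volume of the set $W\subset\cO_L^n$ of solutions modulo $t^m$. If rational functions $h_1,\dots,h_n$ are integral on a part of $W$ and have a large Jacobian there, then this part has small volume. To find such functions, we expand the equations of $X$ in the $p$-basis $t,h_1,\dots,h_n$, expand the resulting coefficients again, and so on. This generates a space of functions of controlled degree. If these functions are nearly integral at a point, then $W$ contains a large formal disc, which forces $\Gr_m(X)$ to have large dimension. Otherwise one of them has a large derivative, and we can use it to replace one of the $h_i$. Each replacement multiplies the degree by a constant and closes a fixed proportion of the gap between the order of the Jacobian and the codimension of $\Gr_m(X)$. Hence $O(\log m)$ steps suffice, and the total cost is polynomial. The process ends with smooth models of polynomial degree, which produce the main term.

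Several ingredients have precedents. The contraction of degrees by the Cartier operator underlies Christol's theorem \cite{Ch} and the discreteness of $F$-thresholds \cite{BMS}. Temkin \cite{Te} and Canton \cite{Ca} measure log discrepancies of valuations by differential forms and by Cartier operators, respectively. The use of weak toroidalization to study $p$-adic points in families follows Denef \cite{De}.

Section \ref{s2} contains preliminaries, and Section \ref{s3} treats a fixed positive characteristic. In Section \ref{s4} we reduce all other cases to that one or to \eqref{LW}. Section \ref{s5} contains examples and questions.

\section{Preliminaries}\label{s2}

The letter $C$ denotes positive constants that may change from line to line. They depend only on $D$, and in Section \ref{s3} also on $p$.

\subsection{Non-Archimedean local fields}
We write $\cO=\cO_L$, fix a uniformizer $\pi$, and normalize by $\ord\pi=1$, $|\pi|=q^{-1}$ and $\vol(\cO^n)=1$. The extension of $k$ of degree $i$ is $k_i$. The order of a polynomial is the least order of its coefficients. The next two lemmas are standard; for the first, compare \cite{GH}.

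\begin{lem}\label{sub}
Let $0\neq g\in\cO[x_1,\dots,x_n]$ have degree at most $d$, and let $a>0$. Then the set of $x\in\cO^n$ with $\ord g(x)\ge\ord g+a$ has volume at most $nd\,q^{-a/(nd)}$.
\end{lem}

\begin{proof}
We may assume that $\ord g=0$. If $n=1$, write $g$ over $\bar L$ as a product of linear factors of order $0$. One of them has order at least $a/d$ at $x$, so $x$ lies in one of $d$ balls of radius $q^{-a/d}$. If $n>1$, view $g$ as a polynomial in $x_n$. Apply induction, with $a(n-1)/n$, to a coefficient of order $0$. On the remaining fibres apply the case $n=1$ with $a/n$.
\end{proof}

\begin{lem}\label{hensel}
Let $P_1,\dots,P_\rho\in\cO[T_1,\dots,T_{n+\rho}]$. Suppose that $\pi^b$ lies in the ideal generated by the $P_i$ and the maximal minors of their Jacobian matrix. Let $\omega=dT/(dP_1\wedge\dots\wedge dP_\rho)$ be the Gelfand--Leray form, and put $M=2b+1$. Then for every coset $\mathcal B$ of $\pi^{b+1}\cO^{n+\rho}$ in $\cO^{n+\rho}$,
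\[
\int_{\mathcal B\cap\{P=0\}}|\omega|=q^{-nM}\#\{T\in\mathcal B \bmod\pi^M\mid P(T)\equiv0\bmod \pi^M\}.
\]
\end{lem}

\begin{proof}
We may assume that $\mathcal B$ contains a solution modulo $\pi^M$. Then, for a suitable splitting $T=(z,y)$, the minor $\det(\partial P/\partial y)$ has constant order $b'\le b$ on $\mathcal B$. Fix $z$. By Hensel's lemma, $y\mapsto P(z,y)$ maps the ball in $y$ bijectively onto a coset of a lattice containing $\pi^M\cO^\rho$, and it multiplies volumes by $q^{-b'}$. So either $P(z,\cdot)$ has exactly one zero and the solutions modulo $\pi^M$ have volume $q^{b'-\rho M}$, or there is no solution modulo $\pi^M$. Integrate over $z$, using $|\omega|=q^{b'}|dz|$.
\end{proof}

\subsection{Greenberg transforms and jet schemes}
We refer to \cite[Chapters 3 and 4]{CNS}. Let $X\subset\A^n_{\cO}$ be defined by $f_1,\dots,f_r$. Write $x_i=\sum_{j<m}[x_{ij}]\pi^j$ with Teichm\"uller digits, and expand
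\[
f_a(x)\equiv\sum_{j<m}[f_{aj}]\pi^j \pmod{\pi^m},\qquad f_{aj}\in k[x_{ij}^{1/p^\infty}].
\]
Up to a universal homeomorphism, $\Gr_m(X)$ is the zero set of the $f_{aj}$ in $\A^{nm}_k$. Its $k_i$-points are the solutions modulo $\pi^m$ over the unramified extension of $L$ of degree $i$. By \eqref{LW},
\begin{equation}\label{asym}
\#\Gr_m(X)(k_i)=(c(i)+o(1))\,q^{id_m}\qquad(i\to\infty),
\end{equation}
where $c(i)$ counts the $d_m$-dimensional components of $\Gr_m(X)_{\bar k}$ that are defined over $k_i$. The function $c(i)$ is periodic and not identically zero, and $c(1)=c_m$.

We say that $(X,m)$ satisfies $\LW(\Lambda)$ if $\Gr_m(X)$ is empty, or if both conclusions of Theorem \ref{A} hold with $\Lambda$ in place of $Cm^C$.

\begin{lem}\label{transfer}
Let $(Y_j,m_j)$, for $1\le j\le J$, be pairs satisfying $\LW(\Lambda)$, over local fields with residue field $k$. Suppose that there are integers $b_j$ with
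\begin{equation}\label{dec}
\Bigl|\#\Gr_m(X)(k_i)-\sum_{j}q^{ib_j}\#\Gr_{m_j}(Y_j)(k_i)\Bigr|\le q^{-i}\qquad\text{for all }i\ge1 .
\end{equation}
Then $(X,m)$ satisfies $\LW(2J\Lambda+1)$.
\end{lem}

\begin{proof}
Assume that $\Gr_m(X)\neq\emptyset$. By \eqref{asym}, $d_m$ is the maximum of the numbers $b_j+\dim\Gr_{m_j}(Y_j)$. By periodicity, $c(i)$ is for every $i$ the sum of the corresponding numbers for those $Y_j$ that attain the maximum. Each other $Y_j$ contributes at most $2\Lambda q^{d_m-1}$ to \eqref{dec} for $i=1$.
\end{proof}

The following is a variant of the semicontinuity of dimensions of jet schemes in \cite{Mu}.

\begin{lem}\label{degen}
We have $\dim\Gr_m(X)\le\dim J_{m-1}(X_k)$.
\end{lem}

\begin{proof}
Give $x_{ij}$ weight $j$. Multiplying out, $f_a(x)$ is a sum of terms $[g]\pi^j$ with $g$ of weight at most $j$. The terms of weight exactly $j$ are those that come from $f_a\bmod\pi$. Terms are added by the rule
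\[
[g]+[g']=[g+g']+\sum_{i\ge1}[S_i(g,g')]\pi^i,
\]
where each $S_i$ is homogeneous of degree one in $p$-power roots of $g$ and $g'$. So a carry always has weight less than its position. Hence $f_{aj}$ is the $j$-th jet equation of $f_a\bmod\pi$ plus terms of weight less than $j$.

Let $Y$ be a component of $\Gr_m(X)$. Consider the closure in $\A^1\times\A^{nm}$ of the set of points $(s,(s^jx_{ij}))$ with $s\ne0$ and $x\in Y$. It is irreducible of dimension $\dim Y+1$. It meets $s=0$, because the weights are non-negative. Its fibre over $s=0$ therefore has dimension $\dim Y$, and this fibre lies in $J_{m-1}(X_k)$.
\end{proof}

\subsection{Degrees of varieties}\label{degrees}
The degree of a closed subset of an affine space is the sum of the degrees of its geometric components. We use three facts from \cite{He} and \cite[Section 2]{CM}:
\begin{itemize}
\item $\deg(V\cap V')\le\deg V\deg V'$;
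\item an irreducible $V$ is the common zero set of polynomials of degree at most $\deg V$;
\item $\#V(\FF_q)\le\deg V\cdot q^{\dim V}$.
\end{itemize}
Suppose that $V$ is defined over $\FF_q$ and geometrically irreducible, of dimension $n\geq1$ and degree $d$. By \cite[Theorem 7.1]{CM}, if $q>2(n+1)d^2$ then
\[
|\#V(\FF_q)-q^n|\le(d-1)(d-2)q^{n-1/2}+5d^{13/3}q^{n-1}.
\]
Using the third fact for the remaining $q$, we get for every $q$
\begin{equation}\label{CM}
|\#V(\FF_q)-q^n|\le C_nd^5q^{n-1/2}.
\end{equation}
None of these bounds involves the dimension of the ambient space.

\subsection{The Cartier operator}
Let $F=k(t,x_1,\dots,x_n)$. A \emph{coordinate system} is a tuple $h\in F^n$ with $J_h:=\det(\partial h/\partial x)\ne0$. Then $H=(t,h_1,\dots,h_n)$ is a $p$-basis of $F$, so every $u\in F$ has a unique expansion
\begin{equation}\label{comp}
u=\sum_{a\in\{0,\dots,p-1\}^{n+1}}H^au_a^p,\qquad u_a\in F .
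\end{equation}
We call the $u_a$ the \emph{components} of $u$ with respect to $h$. Put $\mathbf p=(p-1,\dots,p-1)$. The Cartier operator $u\,dH\mapsto u_{\mathbf p}\,dH$ on forms of top degree does not depend on the $p$-basis \cite[Section 1.3]{BK}. So if $\Phi(u)$ denotes the component of index $\mathbf p$ with respect to $x$, then
\begin{equation}\label{cartier}
u_a=J_h^{-1}\Phi(uJ_hH^{\mathbf p-a}).
\end{equation}

\section{Counting points in a fixed positive characteristic}\label{s3}

In this section $L=k((t))$, and constants depend on $D$ and $p$. We fix $m\geq1$ and a scheme $X\subset\A^n_\cO$ of complexity at most $D$, with $n\geq1$ and $\Gr_m(X)\ne\emptyset$. We may assume that its equations $f_1,\dots,f_r$ lie in $k[t,x]$ and have degree less than $m$ in $t$. Put
\[
\cG=\{1,x_1,\dots,x_n,t^{-m}f_1,\dots,t^{-m}f_r\}\subset F.
\]
Let $k'$ be a finite extension of $k$ with $q'$ elements, and let $\cO'=k'[[t]]$. Functions will always be defined over $k$, whereas points and volumes are taken over $\cO'$. No constant depends on $k'$.

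A \emph{point} is an element of $\cO'^n$ whose coordinates are algebraically independent over $k(t)$. Almost every element of $\cO'^n$ is a point, and evaluation at a point embeds $F$ into $k'((t))$. Let $W$ be the set of points at which $\cG$ is integral. Then
\[
\vol(W)=q'^{-nm}\#\Gr_m(X)(k').
\]

\subsection{Coordinate systems and formal discs}
A subset of $F$ has \emph{degree at most $K$} if its elements can be written over a common denominator, with the denominator and all numerators of total degree at most $K$ in $(t,x)$. A $k$-subspace of degree at most $K$ has dimension at most $(K+1)^{n+1}$. For a finite-dimensional $k$-subspace $V\subset F$ and a point $x$, put
\[
\theta_V(x)=\max_{u\in V}\,(-\ord u(x)).
\]
Let $h$ be a coordinate system, and let $\partial_i=\partial/\partial h_i$ be the associated $k(t)$-derivations. We write $V^\flat$ for the span of the components of the elements of $V$. We write $V^{(b)}$ for the span of the $\partial^\beta u$ with $u\in V$ and $|\beta|\le b$. Define
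\[
U_{h,0}=\operatorname{span}_k\cG,\qquad U_{h,e+1}=U_{h,e}+U_{h,e}^\flat,\qquad U_h=\bigcup_eU_{h,e}.
\]
Then $U_h=U_{h,0}+U_h^\flat$. Finally, put
\[
\theta_h(x)=\theta_{U_h}(x)\ge0,\qquad j_h(x)=-\ord J_h(x),\qquad \tau=n(p-1).
\]

\begin{lem}\label{deg}
Let $h$ be a coordinate system of degree at most $K$, where $K\ge m$.
\begin{itemize}
\item[(i)] The space $U_h^{(\tau)}$ has degree at most $CK$. In particular, $U_h=U_{h,e}$ for some $e\le CK^{n+1}$.
\item[(ii)] The set of points at which $h$ is integral and $j_h\ge j$ has volume at most $K^nq'^{-j}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Write $t$, $h$ and $\cG$ over a common denominator $Q$, with all degrees at most $K'\le CK$. Let $\Lambda_b$ be the space of fractions $A/Q^b$ with $\deg A\le bK'$. Then $1\in\Lambda_1$, $\Lambda_b\Lambda_{b'}\subset\Lambda_{b+b'}$ and $J_h\in\Lambda_{2n}$. Moreover $\Phi(\Lambda_{pb})\subset\Lambda_b$, because $\Phi(A/Q^{pb})=\Phi(A)/Q^b$ and $\deg\Phi(A)\le(\deg A)/p$.

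Take $b=2n+1$, so that $b+(n+1)(p-1)\le pb$. By \eqref{cartier}, the space $J_h^{-1}\Lambda_b$ is stable under taking components. It contains $\cG$, hence also $U_h$. Each $\partial_i$ is a combination of the $\partial/\partial x_j$ with coefficients in $J_h^{-1}\Lambda_{2n}$. So at most $\tau$ differentiations keep the degree below $CK$.

(ii) By B\'ezout's theorem, a fibre of $h$ contains at most $K^n$ points, since $J_h$ does not vanish at them. Now use the change of variables formula.
\end{proof}

A \emph{formal disc} over $\cO'$ is a tuple $\phi\in\cO'[[z_1,\dots,z_n]]^n$ such that $f_i(\phi)\equiv0\bmod t^m$ for all $i$. Its \emph{weight} is the order of $\det(\partial\phi/\partial z)(0)$.

\begin{lem}\label{weight}
Every formal disc has weight at least $nm-d_m$.
\end{lem}

\begin{proof}
Let $\phi$ have weight $w$. Substituting $z_i=\sum_{j<m}z_{ij}t^j$ gives a morphism $\Spec k'[[z_{ij}]]\to\Gr_m(X)\subset\A^{nm}$. Its differential at the closed point is the matrix $(\partial\phi/\partial z)(0)$ acting on $(\cO'/t^m)^n$. This has rank at least $nm-w$ over $k'$. So at least $nm-w$ coordinate functions pull back to algebraically independent power series, and $d_m\ge nm-w$.
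\end{proof}

The next two lemmas give the alternative on which the proof rests. Both use Taylor expansion at a point $x$ in the formal coordinates $z=h-h(x)$.

\begin{lem}\label{disc}
If $x\in W$ and $h$ is integral at $x$, then there is a formal disc over $\cO'$ of weight $j_h(x)+np\,\theta_h(x)$.
\end{lem}

\begin{proof}
Put $\theta=\theta_h(x)$. Let $g\in\cG$, and let $\beta\ne0$ be a multi-index. Choose $e$ with $p^{e-1}\le|\beta|<p^e$. Iterating \eqref{comp} gives $g=\sum_aH^ag_a^{p^e}$ with all $g_a\in U_h$. The Taylor series of $H^a$ is integral. The Taylor series of $g_a^{p^e}$ is congruent to $g_a(x)^{p^e}$ modulo $(z_1^{p^e},\dots,z_n^{p^e})$. So the coefficient of $z^\beta$ in $g$ has order at least $-p^e\theta\ge-p|\beta|\theta$.

The constant term $g(x)$ is integral. Hence the Taylor series of all $g\in\cG$ become integral after the substitution $z\mapsto t^{p\theta}z$. Those of $x_1,\dots,x_n$ then form a formal disc, whose Jacobian at $0$ is $t^{np\theta}J_h(x)^{-1}$.
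\end{proof}

\begin{lem}\label{der}
If $h$ is integral at the point $x$, then $\theta_{V^{(\tau)}}(x)\ge p\,\theta_{V^\flat}(x)-(p-1)$ for every $V$.
\end{lem}

\begin{proof}
Let $u\in V$. Write the indices in \eqref{comp} as $a=(a_0,a')$, and put $G_{a'}=\sum_{a_0}t^{a_0}u_a(x)^p$. The terms of this sum have distinct orders modulo $p$. So $\ord G_{a'}\le p\ord u_a(x)+p-1$ for each $a_0$.

Modulo $(z_1^p,\dots,z_n^p)$, the Taylor series of $u$ is the polynomial $\sum_{a'}G_{a'}(h(x)+z)^{a'}$. Its coefficients are the numbers $\partial^\beta u(x)/\beta!$ with $\beta\in\{0,\dots,p-1\}^n$. An integral translation preserves the order of a polynomial. Hence $\min_\beta\ord\partial^\beta u(x)=\min_{a'}\ord G_{a'}$.
\end{proof}

\subsection{Improving a coordinate system}

\begin{lem}\label{exchange}
Let $S$ be a set of points of positive volume, on which $h$ is integral and $j_h\ge j$. Suppose that $\theta_V\le s$ and $\theta_{V^{(1)}}\ge s+\Delta$ on $S$, for integers $s\ge0$ and $\Delta\ge1$. Then there are $i$, $u\in V$ and $S'\subset S$ with $\vol(S')\ge\vol(S)/(2n)$ such that the following holds. Replacing $h_i$ by $t^su$ gives a coordinate system $h'$ that is integral on $S'$ and satisfies $j_{h'}\ge j+\Delta$ there.
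\end{lem}

\begin{proof}
For each $x\in S$ there is an $i$ such that the $u\in V$ with $-\ord\partial_iu(x)<s+\Delta$ form a proper subspace of $V$. So a proportion at least $1/(2n)$ of the finitely many pairs $(i,u)$ satisfies $-\ord\partial_iu(x)\ge s+\Delta$. By averaging, one pair does so on a set $S'$ of the required volume. It remains to note that $J_{h'}=t^s(\partial_iu)J_h$.
\end{proof}

Let $\nu\in[0,nm]$ be an integer such that every formal disc over $\cO'$ has weight at least $\nu$. By Lemma \ref{disc},
\begin{equation}\label{key}
j_h(x)+np\,\theta_h(x)\ge\nu\qquad\text{if $x\in W$ and $h$ is integral at $x$.}
\end{equation}
Let $W_h$ be the set of $x\in W$ such that $h$ is integral at $x$, $\theta_h(x)=0$ and $j_h(x)=\nu$.

\begin{prop}\label{main}
There is a number $K_*=Cm^C$ with the following property. For every measurable $S\subset W$ there is a coordinate system $h$ of degree at most $K_*$ such that
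\[
\vol(S)\le K_*\bigl(\vol(S\cap W_h)+q'^{-\nu-1}\bigr).
\]
In particular, $\vol(W)\le Cm^Cq'^{-\nu}$.
\end{prop}

\begin{proof}
A \emph{state} is a tuple $(S,h,K,G)$ with $S\subset W$ and $K\ge m$, in which $h$ has degree at most $K$, is integral on $S$, and satisfies $j_h\ge j:=\nu+1-G$ on $S$. We start from $(S,x,m,\nu+1)$. Each step shrinks $S$, lowers the integer $G$, and replaces $K$ by $CK$. In particular we always have $G\le nm+1\le CK$. We stop when $G\le0$ or $\vol(S)=0$. At that moment $\vol(S)\le K^nq'^{-\nu-1}$, by Lemma \ref{deg}(ii). Put $G_0=16n^2p$.

\smallskip
\emph{Case 1: $G\ge G_0$.} Put $\gamma=\lceil G/G_0\rceil$, so that $\gamma\le G/(8n^2p)$. We construct a state $(S',h',CK,G-\gamma)$ with
\begin{equation}\label{step1}
\vol(S)\le C\vol(S')+CK^{n+1}q'^{-\nu-1}.
\end{equation}
On the part of $S$ where $j_h\ge j+\gamma$ we can keep $h$. Let $x$ be any other point of $S$, and put $\theta=\theta_h(x)$. By \eqref{key} we have $np\theta\ge G-\gamma\ge G/2$, and in particular $\theta\ge2$. Since $U_h=U_{h,0}+U_h^\flat$ and $U_{h,0}$ is integral at $x$, we have $\theta_{U_h^\flat}(x)=\theta$.

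Consider the non-decreasing sequence $s_b=\theta_{U_h^{(b)}}(x)$, for $0\le b\le\tau$. It starts at $s_0=\theta$, and $s_\tau-s_0\ge(p-1)(\theta-1)$ by Lemma \ref{der}. Let $b$ be the first index at which the jump $\Delta=s_{b+1}-s_b$ is maximal. Then
\[
\Delta\ge\frac{\theta-1}{n}\ge\frac\theta{2n}\ge\frac G{4n^2p}\ge2\gamma,
\qquad
0\le s_b\le\theta+\tau\Delta\le2np\Delta .
\]

First consider the points with $\Delta\ge G$. Sort them by the triple $(b,s_b,\Delta)$. To each class apply Lemma \ref{exchange} with $V=U_h^{(b)}$ and $s=s_b$, followed by Lemma \ref{deg}. Their total volume is at most
\[
\sum_{\Delta\ge G}C\Delta\,(CK+2np\Delta)^nq'^{-j-\Delta}\le CK^{n+1}q'^{-\nu-1}.
\]

Next consider the points with $\Delta<G$. Let $s$ be the least multiple of $\gamma$ with $s\ge s_b$. Then $s_{b+1}\ge s+\gamma$ and $s\le2npG+\gamma\le C\gamma$. So only boundedly many pairs $(b,s)$ occur. For each of them, Lemma \ref{exchange} raises $j$ by $\gamma$ on a fixed proportion of the class. The new coordinate system has degree at most $CK$, by Lemma \ref{deg}(i) and because $s\le CK$. We now have boundedly many candidate states, including the one that keeps $h$. The one of largest volume satisfies \eqref{step1}.

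\smallskip
\emph{Case 2: $1\le G<G_0$.} We construct a state $(S',h',CK,G-1)$ with
\begin{equation}\label{step2}
\vol(S)\le\vol(S\cap W_h)+CK^{n+1}\vol(S').
\end{equation}
Where $j_h\ge j+1$ we can keep $h$. At any other point $x\in S$ we have $j_h(x)=j\le\nu$. If $\theta_h(x)=0$, then $x\in W_h$ by \eqref{key}.

Otherwise there is an $e\le CK^{n+1}$ such that $U_{h,e}$ is integral at $x$ and $U_{h,e}^\flat$ is not. By Lemma \ref{der}, $U_{h,e}^{(\tau)}$ is not integral at $x$. So for some $b<\tau$, the space $V=U_{h,e}^{(b)}$ satisfies $\theta_V(x)=0$ and $\theta_{V^{(1)}}(x)\ge1$. Sort these points by $(e,b)$, and apply Lemma \ref{exchange} with $s=0$ and $\Delta=1$. The candidate state of largest volume satisfies \eqref{step2}.

\smallskip
Case 1 multiplies $G$ by at most $1-1/G_0$, so it occurs at most $C\log(2m)$ times. Case 2 occurs fewer than $G_0$ times. Hence all the degrees are at most $Cm^C$, and so is the product of all the coefficients of $\vol(S')$ in \eqref{step1} and \eqref{step2}. Combine these inequalities, and choose among the coordinate systems encountered one that maximizes $\vol(S\cap W_h)$. This proves the first assertion. The second follows from it and Lemma \ref{deg}(ii).
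\end{proof}

\subsection{The main term}

\begin{prop}\label{charp}
The pair $(X,m)$ satisfies $\LW(Cm^C)$.
\end{prop}

\begin{proof}
By Lemma \ref{weight} we may take $\nu=nm-d_m$ for every $k'$. We write $A\lesssim B$ for $|A|\le Cm^CB$, and we call a set \emph{negligible} if its volume is $\lesssim q'^{-\nu-1}$. By Proposition \ref{main} and \eqref{asym}, the number of $d_m$-dimensional components of $\Gr_m(X)_{\bar k}$ is $\lesssim1$. From now on all coordinate systems have degree at most $K_*$. There are finitely many of them.

\smallskip
\emph{Step 1: smooth models.} Put $A_h=k[t,h,U_h]\subset F$ and $\cV_h=\Spec A_h$. Write \eqref{comp} for each element of a basis of $U_h$, and express the components in this basis. This is a square system of equations over $k[t,h]$ whose Jacobian matrix is the identity. So it defines an \'etale $k[t,h]$-algebra, which is a product of regular domains of dimension $n+1$. The ring $A_h$ is a quotient of it and is a domain of the same dimension. Hence $A_h$ is one of the factors, and $\cV_h$ is \'etale over $\Spec k[t,h]$. Its function field is $F$, since $x_1,\dots,x_n\in U_h$.

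Embed $\cV_h$ in an affine space by means of $t$, $h$ and the basis of $U_h$. It is the closure of the image of $\A^{n+1}$ under a rational map of degree at most $CK_*$ that is birational onto its image. So $\deg\cV_h\le(CK_*)^{n+1}\lesssim1$. The fibre of $\cV_h$ over $t=0$ is smooth of pure dimension $n$ and has degree $\lesssim1$. Its components $E$ are disjoint, and each defines a valuation $v_E$ on $F$ with $v_E(t)=1$.

A point at which $h$ and $U_h$ are integral is an $\cO'$-point of $\cV_h$ over $k[t]$, and it lies in $W$. Let $W_{h,E}$ be the set of those points that reduce into $E$. It is the union of the residue classes of the elements of $E(k')$. Up to null sets, $h$ maps each class bijectively onto a coset of $t\cO'^n$. By \eqref{key} we have $j_h\ge\nu$ on the class. So its volume is at most $q'^{-n-\nu}$, with equality if $j_h=\nu$ throughout the class.

\smallskip
\emph{Step 2: generic orders.} We claim the following for nonzero $g\in F$ of degree $\lesssim1$:
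\begin{equation}\label{generic}
\ord g(x)=v_E(g)\quad\text{on $W_{h,E}$, outside $\lesssim q'^{n-1}$ residue classes.}
\end{equation}
The union of these classes is negligible. To prove the claim we may assume that $g\in k[t,x]$. Then $g$ is a polynomial of degree $\lesssim1$ in the coordinates of $\cV_h$. The components of its divisor that are not contained in $t=0$ meet $t=0$ in a set of dimension at most $n-1$ and of degree $\lesssim1$. Near any point of $E$ outside this set, $g$ is $t^{v_E(g)}$ times a unit. So \eqref{generic} follows from Subsection \ref{degrees}.

Call $(h,E)$ \emph{dominant} if $E$ is geometrically irreducible and $v_E(J_h)=-\nu$. For such a pair, \eqref{CM} and \eqref{generic} for $g=J_h$ give
\begin{equation}\label{volE}
\vol(W_{h,E})-q'^{-\nu}\lesssim q'^{-\nu-1/2}.
\end{equation}

\smallskip
\emph{Step 3: overlaps.} Let $(h,E)$ and $(h',E')$ be dominant. We claim that, up to a negligible set, $W_{h',E'}$ is contained in $W_{h,E}$ if $v_{E'}=v_E$, and is disjoint from it otherwise.

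Membership in $W_{h,E}$ is determined by the orders of $\lesssim1$ functions of degree $\lesssim1$. Indeed, take $h$, a basis of $U_h$, and a basis of the image in $F$ of the polynomials of degree at most $\deg E$ that vanish on $E$. Apply \eqref{generic} to these functions on $W_{h',E'}$. Outside a negligible set, a point of $W_{h',E'}$ lies in $W_{h,E}$ if and only if $v_{E'}$ has a centre on $\cV_h$ and this centre lies in $E$. This is the case if $v_{E'}=v_E$.

Conversely, suppose that it is the case. The function $J_h^{-1}=\det(\partial x/\partial h)$ is regular on $\cV_h$ and is divisible by $t^\nu$ near $E$. So $v_{E'}(J_h)\le-\nu=v_{E'}(J_{h'})$. On the other hand, $J_h/J_{h'}=\det(\partial h/\partial h')$ is regular at the generic point of $E'$, so it is a unit there. Hence the residues of $h_1,\dots,h_n$ in $k(E')$ are algebraically independent over $k$. The centre of $v_{E'}$ is therefore the generic point of $E$, and $v_{E'}=v_E$.

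\smallskip
\emph{Step 4: conclusion.} Let $\cT$ be the set of valuations $v_E$ attached to dominant pairs. It does not depend on $k'$. For each $v\in\cT$ choose one such pair and put $W_v=W_{h,E}$. Letting $q'\to\infty$ in \eqref{volE}, Step 3 and Proposition \ref{main}, we find $\#\cT\lesssim1$.

Now let $[k':k]$ be $1$ or a sufficiently large prime. A component $E$ that is not geometrically irreducible then has no $k'$-point, since its geometric components are disjoint and none is defined over $k'$. If $v_E(J_h)\neq-\nu$, then $W_h\cap W_{h,E}$ is negligible by \eqref{generic}. Together with Step 3, this shows that every $W_h$ is contained in $\bigcup_vW_v$ up to a negligible set.

Proposition \ref{main}, applied to $S=W\setminus\bigcup_vW_v$, now shows that $S$ is negligible. By \eqref{volE} and Step 3,
\[
q'^{-d_m}\#\Gr_m(X)(k')-\#\cT=q'^{\nu}\vol(W)-\#\cT\lesssim q'^{-1/2}.
\]
Let $[k':k]$ tend to infinity through primes and compare with \eqref{asym}. This gives $\#\cT=c_m$. The case $k'=k$ is then the required estimate.
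\end{proof}

\section{Counting points over arbitrary local fields}\label{s4}

\subsection{Reduction to a bounded power of $p$}
We use the weak toroidalization theorem \cite[Theorem 1.1]{ADK} in the following form. Let $\mathcal X\to B$ be a dominant morphism of $\QQ$-varieties, and let $Z\subsetneq\mathcal X$ be closed. Then there are projective birational morphisms $\mathcal X'\to\mathcal X$ and $B'\to B$ from smooth varieties, strict normal crossings divisors on $\mathcal X'$ and $B'$ (the boundaries), and a compatible toroidal morphism $\mathcal X'\to B'$. The complement $\mathcal U$ of the boundary of $\mathcal X'$ maps isomorphically onto an open subset of $\mathcal X\setminus Z$. A dominant toroidal morphism in characteristic zero is log smooth.

\begin{prop}\label{tor}
There is an integer $N\ge1$, depending only on $D$, with the following property. Suppose that $p\nmid N$, or that $L$ has characteristic zero and $m\ge\ord p$. Put $M=2\ord N+1$, and let $X\subset\A^n_\cO$ have complexity at most $D$.
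\begin{itemize}
\item[(i)] There are at most $Cm^C$ affine $\cO$-schemes $Y_j$ of complexity at most $C$, and integers $b_j$, such that \eqref{dec} holds with all $m_j=M$.
\item[(ii)] If $L=k((t))$, and $\nu\le nm$ is a lower bound for the weights of the formal discs over $\cO$, then $N_m(X)\le Cm^Cq^{nm-\nu}$.
\end{itemize}
\end{prop}

\begin{proof}
We may fix $n$ and the number $r$ of equations. Steps 1 and 2 take place over $\QQ$ and depend only on $n$, $r$ and $D$.

\smallskip
\emph{Step 1: charts.} Let $B=\A^s_\QQ$, with coordinates $c$, be the space of coefficients of $r$ polynomials of degree at most $D$. Let $F_1,\dots,F_r$ be the universal polynomials. Apply weak toroidalization to $\mathcal X=\A^n\times B\to B$ and $Z=\{F_1\cdots F_r=0\}$. Choose $0\ne\Gamma\in\ZZ[x,c]$ that vanishes outside $\mathcal U$ and above the locus over which $B'\to B$ is not an isomorphism.

The variety $\mathcal X'$ is covered by affine open sets $V$ with the following properties.
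\begin{itemize}
\item $V$ maps into an affine open set $V'\subset B'$.
\item There are \'etale coordinates $\xi_1,\dots,\xi_{n+s}$ on $V$ and $\eta_1,\dots,\eta_s$ on $V'$ whose products define the boundaries. Each divisor $\xi_i=0$ is irreducible or empty.
\item The line bundle $\Omega^n_{V/B'}(\log)$ is trivial.
\end{itemize}
On $V$ we have $\eta_j=u_j\xi^{e_j}$ with units $u_j$, and each $F_i$ is a unit times a monomial in $\xi$. The form $dx=dx_1\wedge\dots\wedge dx_n$ generates $\Omega^n_{V/B'}(\log)$ on $\mathcal U\cap V$. So it is a monomial in $\xi$ times a generator.

We may take the cover to consist of the sets $V_\iota=\{\sigma_\iota\ne0\}$, for finitely many sections $\sigma_0,\sigma_1,\dots$ of an ample line bundle. These sections define a finite morphism from $\mathcal X'$ to a projective space over $\mathcal X$. So the coordinate ring of $V=V_\iota$ is finite over the algebra generated by $x$, $c$ and the $\sigma_j/\sigma_\iota$.

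Since $V$ is \'etale over an affine space, it has a presentation $P(T)=0$ whose Jacobian matrix has rank equal to the number of equations \cite[Tag 00U9]{St}. We include $x$, $c$ and the $\sigma_j/\sigma_\iota$ among the coordinates $T$. We scale the other coordinates so that they are integral over $\ZZ[x,c,(\sigma_j/\sigma_\iota)_j]$. Let $\zeta$ be a tuple of generators of the coordinate ring of $V'$. After multiplying $P$, $\xi$, $\eta$ and $\zeta$ by integers, we may assume that $P$, $\xi$, $u$ and $\zeta$ are polynomials in $T$ with integer coefficients.

\smallskip
\emph{Step 2: smooth families.} For each $V$, let $\cY$ be the scheme over $\QQ[\lambda_1,\dots,\lambda_{n+s},\mu_1,\dots,\mu_s]$ defined in the variables $T,w,w'$ by
\begin{equation}\label{Y}
P(T)=0,\qquad\xi_i(T)=\lambda_iw_i,\qquad w_iw_i'=1,\qquad u_j(T)w^{e_j}=\mu_j .
\end{equation}
The first three groups of equations define a scheme on which the $w_i$ are relative \'etale coordinates. The map $d\log\xi_i\mapsto d\log w_i$ identifies the pull-back of $\Omega^1_V(\log)$ with its relative cotangent sheaf. It sends $d\log\eta_j$ to $d\log(u_jw^{e_j})$. By log smoothness these $s$ forms are independent at every point.

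So the Jacobian matrix of \eqref{Y} has full rank everywhere, and $\cY$ is smooth of relative dimension $n$. Its relative cotangent sheaf is the pull-back of $\Omega^1_{V/B'}(\log)$. If $\omega$ is the Gelfand--Leray form of \eqref{Y}, then
\begin{equation}\label{mon}
dx=\lambda^{\kappa_0}\varepsilon_0\,\omega,\qquad F_i=\lambda^{\kappa_i}\varepsilon_i\quad(1\le i\le r)
\end{equation}
for multi-indices $\kappa_i$ and units $\varepsilon_i$ on $\cY$. Fix an integer $N_0\geq1$ such that each $N_0\varepsilon_i$ is a polynomial with integer coefficients.

Now choose $N$ divisible by $N_0$ and by the nonzero coefficients of $\Gamma$. Take it so divisible that all the above data and their properties spread out over $\ZZ[1/N]$, and that the following hold for each $V$.
\begin{itemize}
\item[(a)] Over $\ZZ$ and modulo the equations \eqref{Y}, the integer $N$ lies in the ideal of maximal minors of their Jacobian matrix, and it is a multiple of each $N_0\varepsilon_i$.
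\item[(b)] In $\ZZ[T]/(P)$, the element $N\Gamma$ is a multiple of $\xi_1\cdots\xi_{n+s}$.
\item[(c)] The idempotent that defines the diagonal in $V'\times_{\A^s}V'$, where $V'\to\A^s$ is the \'etale map $\eta$, is represented by an element of $N^{-1}\ZZ[\zeta,\zeta']$.
\end{itemize}
By (c), two points of $V'(L)$ coincide if they have the same $\eta$ and their coordinates $\zeta$ are integral and congruent modulo $N\pi$.

\smallskip
\emph{Step 3: a partition.} The hypothesis gives $\ord N\le Cm$. Let $c\in\cO^s$ be the coefficients of the equations of $X$; we are free to change them modulo $\pi^m$. Let $\Gamma_0\in\ZZ[c]$ be a nonzero coefficient of $\Gamma$ as a polynomial in $x$. The terms of top degree show that $\Gamma_0(c+\pi^my)$ has order at most $Cm$ as a polynomial in $y$. By Lemma \ref{sub} we may therefore assume that $\ord\Gamma_0(c)\le Cm$. Then $c$ has a unique lift $c'\in B'(L)$.

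Let $\cO'$ be the ring of integers of a finite unramified extension of $L$, with residue field of $q'$ elements. By Lemma \ref{sub}, we have $\ord\Gamma(x,c)\le Cm$ for all $x\in\cO'^n$ outside a set of volume at most $q'^{-nm-1}$. For such an $x$, the point $(x,c)$ lies in $\mathcal U$. Attach to it the least index $\iota$ for which $|\sigma_\iota|$ is maximal. Its coordinates $T$ on $V_\iota$ are then integral. Attach to it also the vector $a=(\ord\xi_i)_i$. By (b), the entries of $a$ lie in $[0,Cm]$.

Fix such a pair $(\iota,a)$, and put $\lambda_i=\pi^{a_i}$ and $\mu_j=\eta_j(c')\pi^{-e_j\cdot a}$. We may assume that $c'\in V'(L)$ and that $\zeta(c')$ and $\mu$ are integral, since otherwise the pair does not occur over any $\cO'$. By (c), the $x\in\cO'^n$ with $(x,c)\in\mathcal U$ and with invariants $(\iota,a)$ correspond bijectively to the solutions of \eqref{Y} in $\cO'$ that satisfy
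\begin{equation}\label{cong}
\zeta\equiv\zeta(c')\bmod N\pi,\qquad\sigma_j/\sigma_\iota\equiv0\bmod\pi\quad(j<\iota).
\end{equation}
Subdivide this set according to the numbers $\beta_i=\ord(N_0\varepsilon_i)$, for $0\le i\le r$. By (a) they lie in $[0,\ord N]$.

We obtain at most $Cm^C$ disjoint pieces, indexed independently of $\cO'$. They cover $\cO'^n$ up to volume $q'^{-nm-1}$. By \eqref{mon}, the orders of the $F_i$ and of $dx/\omega$ are constant on each piece and do not depend on $\cO'$. We keep the pieces on which all $F_i$ have order at least $m$.

\smallskip
\emph{Step 4: counting.} The conditions that define a piece depend only on the variables modulo $N\pi$. By (a) and Lemma \ref{hensel}, the volume of the piece is a fixed power of $q'$ times the number of solutions of \eqref{Y} modulo $\pi^M$ that satisfy these conditions.

The congruences \eqref{cong} become equations modulo $\pi^M$ after multiplication by powers of $\pi$. A condition $\ord g=\beta$, with $\beta<M$, can be replaced by the equations $\pi^{M-\beta}g=0$ and $gy=\pi^\beta$ with a new variable $y$. This multiplies the number of solutions by $q'^\beta$. So each piece gives a scheme $Y_j$ of bounded complexity, and (i) follows.

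In case (ii), $N$ is a unit, so \eqref{Y} defines a smooth $\cO$-scheme. If a piece that we kept has a point over $\cO$, then the completion along this point is $\cO[[z_1,\dots,z_n]]$. By \eqref{mon}, the functions $x_i$ give a formal disc of weight $\kappa_0\cdot a$. The piece has volume at most $Cq^{-\kappa_0\cdot a}\le Cq^{-\nu}$. Summing over the pieces proves (ii).
\end{proof}

\subsection{Reduction to positive characteristic}

\begin{lem}\label{witt}
Let $L$ have characteristic zero, let $e=\ord p$, and let $M\le se$ for an integer $s$. Let $Y$ be an affine $\cO$-scheme. Then there are an integer $b$ and an affine $k[[t]]$-scheme $Y'$ such that
\[
\#\Gr_e(Y')(k_i)=q^{ib}\,\#\Gr_M(Y)(k_i)\qquad\text{for all }i\ge1 .
\]
The complexity of $Y'$ is bounded in terms of $p$, $s$ and the complexity of $Y$.
\end{lem}

\begin{proof}
Put $R=\cO/\pi^M$ and $Q=p^{s-1}$. Identify $\bar R=\cO/p$ with $k[t]/t^e$ by $\pi\mapsto t$. Let $\mathbb W$ be the ring of Witt vectors of length $s$ over $\bar R$. The ghost map
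\[
\mathbb W\to R,\qquad(a_0,\dots,a_{s-1})\mapsto\sum_ip^i\tilde a_i^{\,p^{s-1-i}},
\]
does not depend on the lifts $\tilde a_i\in\cO$ and is a ring homomorphism. It extends by $T\mapsto\pi$ to the algebra $A=\mathbb W[T]/(T^Q-[t])$, which is free of rank $Q$ over $\mathbb W$. The map $A\to R$ is surjective, since its image contains $\pi$ and all Teichm\"uller representatives. Let $I$ be its kernel.

The Verschiebung filtration of $A$ has $s$ graded pieces. The $i$-th is $\bar R^Q$, on which $\bar R$ acts through the $p^i$-th power map. So each piece is generated by at most $Q^2$ elements over the principal ideal ring $\bar R$, and the same holds for its submodules. Hence $I$ is generated over $\mathbb W$ by elements $\rho_1,\dots,\rho_{sQ^2}$.

Lift the equations of $Y\subset\A^n$ to polynomials $g_1,\dots,g_r$ over $A$. Consider the system
\[
g_i(x)=\sum_jy_{ij}\rho_j\qquad(1\le i\le r)
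\]
in the unknowns $x\in A^n$ and $y_{ij}\in\mathbb W$. In Witt coordinates it defines an affine $\bar R$-scheme of bounded complexity. Let $Y'$ be obtained by lifting its equations to $k[[t]]$.

Every fibre of $Y'(\bar R)\to Y(R)$ has $(\#I)^n(\#I')^r$ elements, where $I'$ is the module of relations among the $\rho_j$. This number has the form $q^b$, since $I$ and $I'$ have finite length over the Witt ring $W(k)$. Passing from $k$ to $k_i$ tensors $\mathbb W$, $A$ and $R$ with $W(k_i)$ over $W(k)$. By flatness the same is true of $I$ and $I'$. So the fibres then have $q^{ib}$ elements.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{A}]
Let $N$ be as in Proposition \ref{tor}. If $p\nmid N$, then $M=1$, and the theorem follows from Proposition \ref{tor}(i), Lemma \ref{transfer} and \eqref{LW}.

Suppose that $p\mid N$. Then $p$ is bounded in terms of $D$. If $L$ has characteristic $p$, apply Proposition \ref{charp}. The same proposition applies if $L$ has characteristic zero and $m\le e=\ord p$, because then $\cO/\pi^m\simeq k[t]/t^m$.

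Finally, let $L$ have characteristic zero and let $m>e$. We have $M\le se$ for an integer $s$ that depends only on $D$. By Lemma \ref{witt}, Proposition \ref{charp} and Lemma \ref{transfer}, each pair $(Y_j,M)$ from Proposition \ref{tor}(i) satisfies $\LW(Ce^C)$. Since $e<m$, one more application of Lemma \ref{transfer} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A point with values in a local ring lies in one of the open sets of an affine cover. So the first bound follows from Theorem \ref{A} and Lemma \ref{degen}. The second follows by the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By taking an affine cover we may assume that $X\subset\A^n_k$ is defined by $f_1,\dots,f_r\in k[x]$. Let $W_m\subset\cO^n$ be the set of solutions modulo $t^m$. Put $\alpha=\liminf_mN_m(X)^{1/m}$.

Fix $m$, and let $\phi(t,z)$ be a formal disc over $\cO$ of least weight $\nu$. We have $\nu\le nm$, because $x+t^mz$ is a formal disc for $x\in X(k)$. Use Proposition \ref{main} with $k'=k$ if $p\mid N$, and Proposition \ref{tor}(ii) otherwise. In both cases
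\[
N_m(X)\le Cm^Cq^{nm-\nu}.
\]
It suffices to prove that $q^{nm-\nu}\le\alpha^m$. Indeed, this gives the stated bounds, and these imply that the lower limit $\alpha$ is a limit.

Fix $b\ge1$. Let $\psi(t,z)$ be obtained from $\phi(t^b,tz)$ by deleting the terms of degree greater than $bm$ in $z$. The $f_i$ have coefficients in $k$, so $f_i(\psi)\equiv0\bmod t^{bm}$. The Jacobian of $\psi$ has order $b\nu+n$ at $z=0$. So it equals $t^j\Theta(t,z)$, where $j\le b\nu+n$, $\Theta\in\cO[z]$ and $\Theta(0,z)\ne0$.

For $i\ge1$, the map $z\mapsto\psi(t^i,z)$ sends $\cO^n$ into $W_{ibm}$. By B\'ezout's theorem and the change of variables formula,
\[
\vol(W_{ibm})\ge(bm)^{-n}q^{-ij}\int_{\cO^n}|\Theta(t^i,z)|\,|dz|.
\]
As $i\to\infty$, the integral tends to $\int_{\cO^n}|\Theta(0,z)|\,|dz|>0$. Since $\vol(W_{m'})$ is non-increasing in $m'$, we obtain $\alpha\ge q^{n-(b\nu+n)/(bm)}$. Now let $b\to\infty$.
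\end{proof}

\section{Examples and Questions}\label{s5}

\begin{example}\label{ex1}
Let $X$ be the hypersurface $x_1\cdots x_n=0$. The components of $\Gr_m(X)$ are the sets $\{\ord x_i\ge a_i\text{ for all }i\}$ with $a_1+\dots+a_n=m$. So $d_m=m(n-1)$ and $c_m=\binom{m+n-1}{n-1}$. Letting $q\to\infty$, we see that the exponent of $m$ in Theorem \ref{A}, Corollary \ref{cor} and Theorem \ref{B} cannot be smaller than $n-1$.
\end{example}

\begin{example}\label{ex2}
Fix a prime $p$, and let $X=\Spec\ZZ[x]/(x^2-p)$. Let $L$ be a $p$-adic field that contains $\sqrt p$, and put $e=\ord p$. The sequence $N_m(X)$ is eventually a nonzero constant. So the only pole of $\mathcal Z_{L,X}$ is a simple pole at $T=1$. However, $N_m(X)=q^{\lfloor m/2\rfloor}$ for $m\le e$.

Taking $l=-1$ and letting $e\to\infty$, we see that the constant in \eqref{Ng} cannot be chosen independently of $L$. Corollary \ref{cor} gives the correct power of $q$ throughout the range $m\le e$.
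\end{example}

The exponent $C$ in our results comes from the number of steps in Proposition \ref{main} and from the variables added in Section \ref{s4}. We have not tried to optimize it.

\begin{Qu}
For $X\subset\A^n$, can $m^C$ be replaced by $m^{n-1}$ in Theorems \ref{A} and \ref{B}?
\end{Qu}

The remaining case of \eqref{Ng} in small characteristic concerns the cancellation between $N_m(X)$ and $q^lN_{m-1}(X)$ when $q^l=\alpha$.

\begin{Qu}
In the situation of Theorem \ref{B}, suppose that $q^l=\alpha$, and put
\[
\alpha'=\limsup_m|N_m(X)-q^lN_{m-1}(X)|^{1/m}.
\]
Is $|N_m(X)-q^lN_{m-1}(X)|\le Cm^Cq^l\alpha'^{\,m-1}$ for all $m\ge2$, with $C$ depending only on the complexity of $X$?
\end{Qu}

\end{document}
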